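\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\db}{\bar\partial}
\newcommand{\zb}{\bar z}
\newcommand{\ep}{\varepsilon}

\title{Constrained Willmore Surfaces: Holonomy in Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the holonomy of the loop of flat connections attached to a closed
constrained Willmore surface in $S^n$. In every genus and codimension, either
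the holonomy is Zariski dense in $SO(n+2,\C)$ for all but finitely many
spectral parameters, or the surface has a polynomial conserved quantity. For
surfaces of genus at least two in $S^3$ we classify the general holonomy group.
Its identity component is $SO(5,\C)$, $SO(4,\C)$, $SL(2,\C)$ or
$SO(2,\C)\times SO(3,\C)$, unless the surface comes from a minimal surface in
$\R^3$ with planar ends. In the first three cases B\"acklund parameters exist on
the closed surface for only finitely many spectral values. The fourth group is
realized by new closed surfaces, which are neither Willmore nor of constant mean
curvature: they are minimal surfaces in $H^2\times S^1$ continued smoothly
through infinity.
\end{abstract}

\maketitle

\section*{Introduction}

The surfaces now named after Willmore were first studied by G.~Thomsen
\cite{Th} in the 1920s. They are the critical points of $\int H^2dA$. If only
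variations fixing the conformal structure are allowed, one obtains the
constrained Willmore surfaces \cite{BPP}, a M\"obius invariant class which also
contains the constant mean curvature (CMC) surfaces of the $3$-dimensional
space-forms. F.~Burstall and D.~Calderbank \cite{BC} characterized them by the
flatness of a family of connections $d^\lambda$, $\lambda\in\C^*$. From this
family \'A.~Quintino \cite{Q} built a spectral deformation, B\"acklund
transformations and a theory of conserved quantities; see also \cite{BQ,QS}.

That theory is local. What is left of it on a closed surface $M$ is decided by
the holonomy
\[
h_\lambda:\pi_1(M)\to SO(n+2,\C)
\]
of $d^\lambda$. The spectral deformation closes up when $h_\lambda$ is trivial.
The parameters of a B\"acklund transformation are a number $\alpha$ and a null
line fixed by $h_\alpha$. A conserved quantity gives a vector fixed by every
$h_\lambda$.

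In genus zero the holonomy is trivial, and R.~Bryant \cite{Br} showed that the
Willmore spheres in $S^3$ come from minimal surfaces in $\R^3$ with planar ends.
In genus one it is abelian. Following N.~Hitchin \cite{Hi} and K.~Leschke,
F.~Pedit and U.~Pinkall \cite{LPP}, C.~Bohle \cite{Bo} classified its possible
forms for constrained Willmore tori in $S^4$ and deduced that these tori are
described by algebraic data. In higher genus, S.~Heller \cite{He1,He2} proved
that the rank two family of a closed CMC surface in $S^3$ is generically
irreducible. We know of no corresponding result for general Willmore or
constrained Willmore surfaces of higher genus. This work provides one.

We first show, for every genus and every $n\geq3$, that conserved quantities are
the only obstruction to the holonomy being as large as possible. Either
$h_\lambda$ has Zariski dense image for all but finitely many $\lambda$, or there
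is a $d^\lambda$-parallel trace-free symmetric tensor which is polynomial in
$\lambda$. We then turn to surfaces of genus at least two in $S^3$. Let $G$ be
the identity component of the Zariski closure of the holonomy at a general
$\lambda$. There are four possibilities:
\[
\begin{array}{lll}
\text{(i)} & G=SO(5,\C) & \text{the generic case;}\\
\text{(ii)} & G=SO(4,\C)\text{ or }SL(2,\C) & \text{a conserved vector, as for CMC surfaces;}\\
\text{(iii)} & G=SO(2,\C)\times SO(3,\C) & \text{a conserved bivector;}\\
\text{(iv)} & G\text{ abelian and unipotent} & \text{minimal in $\R^3$ with planar ends.}
\end{array}
\]
So Bryant's surfaces are the only ones with solvable holonomy. One might expect
case (iii) to be empty, as it is for Willmore surfaces, because it gives
parallel null lines for every $\lambda$, just as on a torus. It is not empty, and
we construct closed immersed examples of arbitrarily large genus.

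Several ingredients have a history. The use of $\db$-operators to control
$\lambda=0$ is Hitchin's \cite{Hi}, and the study of the leading Higgs field in
higher genus follows Heller \cite{He1}. The shortage of irreducible subgroups of
the Lorentz group is due to A.~Di Scala and C.~Olmos \cite{DO}; see also
\cite{BH}. Harmonic maps passing through the ideal boundary of hyperbolic space
are studied in \cite{HSW}. The non-degeneracy behind our examples is an instance
of the local Torelli theorem of P.~Deligne and G.~Mostow \cite{DM}.

The results we believe to be new are the following:
\begin{itemize}
\item Theorem \ref{alt} (in any genus and codimension, the holonomy is dense off
a finite set or there is a conserved quantity);
\item Theorem \ref{main} (the classification above);
\item Corollary \ref{cor} (a density criterion that can be checked at one point;
finiteness of the set of B\"acklund values $\alpha$ in cases (i) and (ii));
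\item Proposition \ref{dense} (case (i) occurs in every genus $g\geq2$);
\item Theorem \ref{exotic} (case (iii) occurs in genus $3k+1$ for all large $k$).
\end{itemize}
We do not decide whether case (ii) contains closed surfaces of higher genus
other than CMC surfaces. Their conserved vectors would be of the higher types
considered in \cite{QS}.

\section{The family of flat connections of a closed surface}

This section recalls the family $d^\lambda$, explains what is meant by its
general holonomy, and brings it into a convenient form near $\lambda=0$.

\medskip
Throughout, $n\geq3$, $M$ is a closed connected Riemann surface with canonical
bundle $K$, and $\Lambda\subset M\times\R^{n+1,1}$ is a null line bundle defining
a conformal immersion of $M$ into $S^n$. Bundles are complexified without change
of notation, and $(a\wedge b)c=(a,c)b-(b,c)a$. For a local frame $\sigma$ of
$\Lambda$ and a holomorphic chart $z$, put
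\[
\Lambda^{0,1}=\langle\sigma,\sigma_{\zb}\rangle,\qquad
\Lambda^{(1)}=\langle\sigma,\sigma_z,\sigma_{\zb}\rangle,\qquad
S=\langle\sigma,\sigma_z,\sigma_{\zb},\sigma_{z\zb}\rangle .
\]
The central sphere congruence $S$ splits the trivial connection as $d=\D+\N$,
where $\D$ preserves $S$ and $S^\perp$ and $\N$ exchanges them. A real $1$-form
$q$ with values in $\Lambda\wedge\Lambda^{(1)}$ is a \emph{multiplier}, and
$\Lambda$ is \emph{$q$-constrained Willmore}, exactly when
\begin{equation}\label{family}
d^\lambda=\D+\lambda^{-1}\N^{1,0}+\lambda\N^{0,1}
+(\lambda^{-2}-1)q^{1,0}+(\lambda^2-1)q^{0,1}
\end{equation}
is flat for all $\lambda\in S^1$, or equivalently for all $\lambda\in\C^*$. We
fix such a pair $(\Lambda,q)$; Willmore surfaces are those admitting $q=0$. By
\cite[\S5.3]{Q}, $\D^{0,1}$ preserves $\Lambda^{0,1}$, the forms $\N^{1,0}$ and
$q^{1,0}$ take values in $\Lambda^{0,1}\wedge S^\perp$ and
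$\Lambda\wedge\Lambda^{0,1}$ respectively, and
\begin{equation}\label{qz}
q_{\partial_z}\sigma_z=-\tfrac12q^z\sigma,\qquad
q_{\partial_z}\sigma_{z\zb}=-\tfrac12q^z\sigma_{\zb},
\end{equation}
where $q_Q=q^zdz^2$ is a holomorphic quadratic differential which determines $q$.

\subsection{Holonomy and conserved quantities}
Fix a base point and let $h_\lambda$ be the holonomy of $d^\lambda$. It is
holomorphic in $\lambda$, and $h_1$ is trivial. If $\rho$ is the reflection
across $S$ at the base point, then
\begin{equation}\label{sym}
h_{-\lambda}=\rho h_\lambda\rho,\qquad h_{1/\bar\lambda}=\overline{h_\lambda}.
\end{equation}
In particular $h_\lambda$ takes values in $SO(n+1,1)$ for $\lambda\in S^1$. Let
$G_\lambda$ be the Zariski closure of its image in $SO(n+2,\C)$.

\begin{defn}
Let $E$ be an algebraic representation of $SO(n+2,\C)$. A \emph{conserved
quantity} with values in $E$ is a non-zero Laurent polynomial $p(\lambda)$, whose
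coefficients are smooth maps $M\to E$, such that $d^\lambda p(\lambda)=0$ for all
$\lambda$. For $E=\C^{n+2}$ and $E=\wedge^2\C^{n+2}$ we speak of a \emph{conserved
vector} and a \emph{conserved bivector}.
\end{defn}

The conserved quantities of \cite[Chapter 7]{Q} and \cite{QS} are conserved
vectors. Conserved bivectors are also known as polynomial Killing fields.

The matrix entries of the functions $\lambda\mapsto h_\lambda(\gamma)$ generate,
over $\overline{\mathbb Q}$, a countable ring of holomorphic functions on $\C^*$.
Let $\F$ be its field of fractions. We call $\lambda$ \emph{general} if no
non-zero element of this ring vanishes at $\lambda$. All but countably many
$\lambda$ are general.

Evaluation at a general $\lambda$ embeds $\F$ in $\C$, and $h_\lambda$ arises by
extension of scalars from one representation over $\F$. Hence the general
$G_\lambda$ all arise from one algebraic group over $\F$, and any two of them are
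related by a field automorphism of $\C$. Their algebraic properties can
therefore be read off at a single general $\lambda\in S^1$. Moreover, on one
finite unbranched cover of $M$ all the general $G_\lambda$ are replaced by their
identity components.

\subsection{The family near $\lambda=0$}
Let $U\subset S$ be an isotropic subbundle, and choose a smooth isotropic
$U'\subset S$ in duality with it. Let $\mathsf H$ be $1$ on $U$, $-1$ on $U'$ and
$0$ on $(U\oplus U')^\perp$. Define the \emph{rescaled family}
\[
\nabla^s=s^{\mathsf H}\circ d^{s^2}\circ s^{-\mathsf H},\qquad s\in\C^* .
\]
The component of $d^{s^2}$ which raises the eigenvalue of $\mathsf H$ by $j$, said
to have \emph{weight} $j$, is multiplied by $s^j$.

Take $U=\Lambda^{0,1}$. Then $\N^{1,0}$ has weight $1$ and $q^{1,0}$ has weight
$2$. The weights of $\D^{1,0}$ are $0,\pm2$, those of $\N^{0,1}$ are $\pm1$, and
those of $\D^{0,1}$ and $q^{0,1}$ are non-negative. Therefore
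\begin{equation}\label{resc}
(\nabla^s)^{1,0}=s^{-2}\Phi+s^{-1}\N^{1,0}+O(1),\qquad
(\nabla^s)^{0,1}=\db^0+O(s),
\end{equation}
where $\Phi$ is the sum of $q^{1,0}$ and the weight $-2$ part of $\D^{1,0}$. The
latter is the isomorphism $U\to U'\cong S/U$ given by $\sigma\mapsto\sigma_z$,
$\sigma_{\zb}\mapsto\sigma_{z\zb}$. With \eqref{qz}, we see that $\Phi$ is
nowhere zero and
\begin{equation}\label{Phi}
\Phi|_{S^\perp}=0,\qquad \Phi^2|_S=-\tfrac12q_Q .
\end{equation}
By flatness $\Phi$ is $\db^0$-holomorphic. Gronwall's inequality applied to
\eqref{resc}, together with \eqref{sym}, gives:

\begin{Lemma}\label{growth}
For each $\gamma\in\pi_1(M)$ there is a constant $C$ such that all eigenvalues of
$h_\lambda(\gamma)$ have modulus at most $\exp C(|\lambda|+|\lambda|^{-1})$.
\end{Lemma}

\begin{rem}\label{lead}
If $p(s)$ is a non-zero $\nabla^s$-parallel tensor, meromorphic at $s=0$, then
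its leading coefficient is $\db^0$-holomorphic and is annihilated by $\Phi$. This
applies to $s^{\mathsf H}p(s^2)$ for any conserved quantity $p$. We then simply
speak of the leading coefficient of $p$.
\end{rem}

\section{Parallel lines and parallel sections}

The holonomy may have essential singularities at $\lambda=0,\infty$. In this
section we see that the existence of parallel lines and of parallel sections is
nevertheless an algebraic condition on $\lambda$. The compactness of $M$ is
essential here.

\medskip
Fix a representation $E$ and write $d^\lambda=\partial^\lambda+\db^\lambda$ on
$M\times E$. By \eqref{family}, both $\db^\lambda$ and
$\lambda^2\partial^\lambda$ are polynomial in $\lambda$, and $\db^\lambda$ is
elliptic for every $\lambda\in\C$. At $\infty$ the roles of $\partial^\lambda$ and
$\db^\lambda$ are exchanged. Let $\mathcal X$ be the H\"older space
$C^{1,1/2}(M,E)$.

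We use the following reduction. If $P(t)$ is a holomorphic family of Fredholm
operators on $\mathcal X$, then near any $t_0$ there is a holomorphic family of
injective linear maps $T(t):\C^m\to\mathcal X$ whose images contain $\ker P(t)$.
Indeed, let $\pi$ be a projection onto the image of $P(t_0)$ and $\mathcal X_1$ a
complement of $\C^m=\ker P(t_0)$, and put
$T(t)c=c-(\pi P(t)|_{\mathcal X_1})^{-1}\pi P(t)c$.

\begin{prop}\label{lines}
Let $\mathcal C\subset\P(E)$ be a closed invariant subvariety. The set of
$\lambda\in\C^*$ for which $h_\lambda$ fixes a point of $\mathcal C$ is either
finite or all of $\C^*$.
\end{prop}

\begin{proof}
Let $\mathcal B$ be the set of $\lambda\in\C$ for which there are an
antiholomorphic $1$-form $a$ and a non-zero section $v$, with values in the cone
over $\mathcal C$, such that
\begin{equation}\label{lineeq}
(\db^\lambda+a)v=0,\qquad v\wedge\lambda^2\partial^\lambda v=0 .
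\end{equation}
A parallel line subbundle is flat, so it has degree zero and provides a solution.
Conversely, for $\lambda\neq0$, a solution $v$ spans a holomorphic line subbundle
which is parallel away from the finitely many zeros of $v$, hence everywhere. So
$\mathcal B\setminus\{0\}$ is the set in question.

As the Jacobian of $M$ is compact, we may multiply $v$ by a unimodular function
so that $a$ lies in a fixed compact set. Normalize $\sup|v|=1$. By elliptic
estimates, any sequence of such solutions with $\lambda$ bounded has a smoothly
convergent subsequence. In particular $\mathcal B$ is closed.

Let $\lambda_0$ be an accumulation point of $\mathcal B$, and choose solutions
$(\lambda_j,a_j,v_j)$ converging to $(\lambda_0,a_0,v_0)$, with
$\lambda_j\neq\lambda_0$. Apply the reduction to $\db^\lambda+a$ near
$(\lambda_0,a_0)$ and write $v=T(\lambda,a)c$. The conditions on $v$ cut out an
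analytic set of points $(\lambda,a,[c])$, with $[c]\in\P^{m-1}$. One of its local
irreducible components at the limit point contains infinitely many points of our
sequence. On this component $\lambda$ is a non-constant holomorphic function, so
it takes all values near $\lambda_0$. Thus $\lambda_0$ is an interior point of
$\mathcal B$.

The accumulation points of $\mathcal B$ therefore form an open and closed subset
of $\C$. Either $\mathcal B=\C$, or $\mathcal B$ has no accumulation point in
$\C$. The same argument applies at $\infty$.
\end{proof}

\begin{prop}\label{sections}
There are finitely many conserved quantities with values in $E$ (possibly none)
whose values at every general $\lambda$ form a basis of the
$d^\lambda$-parallel sections.
\end{prop}

\begin{proof}
Apply the reduction to $\db^\lambda$ near a point of $\C$. The parallel sections
are the $T(\lambda)c$ with $c$ in the kernel of the holomorphic family of linear
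maps $(\db^\lambda,\lambda^2\partial^\lambda)\circ T(\lambda)$ on $\C^m$. Off a
discrete set these kernels form a holomorphic subbundle of $\C^m$, and, the base
being one-dimensional, this subbundle extends across the discrete set. The same
holds near $\infty$.

So there is a holomorphic vector bundle $\mathcal V$ over $\P^1$, a subbundle of
$\P^1\times\mathcal X$, whose fibres over $\C^*$ consist of parallel sections and
contain all of them except over a finite set. The dimension of the space of
parallel sections is the same at all general $\lambda$, so no general $\lambda$
lies in this finite set. Finally, $\mathcal V$ has a frame over $\C$ which is
meromorphic at $\infty$. Its members are entire $\mathcal X$-valued functions of
polynomial growth, that is, polynomials. Their coefficients are smooth by
elliptic regularity.
\end{proof}

\section{Holonomy vs.\ conserved quantities}

On the unit circle the holonomy lies in the Lorentz group, which has very few
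irreducible subgroups. Combined with the previous section, this gives an
alternative valid in every genus and codimension.

\begin{thm}\label{alt}
For a closed $q$-constrained Willmore surface in $S^n$, exactly one of the
following holds:
\begin{enumerate}
\item[(a)] $G_\lambda=SO(n+2,\C)$ for all but finitely many $\lambda\in\C^*$;
\item[(b)] there is a conserved quantity with values in the trace-free symmetric
endomorphisms of $\C^{n+2}$.
\end{enumerate}
In case \emph{(b)}, $G_\lambda\neq SO(n+2,\C)$ for every $\lambda$.
\end{thm}

Two lemmas come first. The first is essentially known \cite{DO,BH}. We derive it
from the theorem of \cite{DO} that a connected Lie subgroup of $SO(n+1,1)$ acting
irreducibly on $\R^{n+1,1}$ is the whole identity component.

\begin{Lemma}\label{lorentz}
Let $\Gamma\subset SO(n+1,1)$ have Zariski closure $G$ in $SO(n+2,\C)$, and let
$\mathfrak u$ be the Lie algebra of the unipotent radical of $G$.
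\begin{enumerate}
\item[(a)] If $\mathfrak u\neq0$, the images of the $X^2$, $X\in\mathfrak u$, span
a real null line, which is $G$-invariant.
\item[(b)] If $\mathfrak u=0$ and $G\neq SO(n+2,\C)$, then $\Gamma$ preserves a
non-degenerate proper non-zero subspace of $\R^{n+1,1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The algebra $\mathfrak u$ is defined over $\R$. A non-zero real nilpotent
element is of the form $X=\ell\wedge e$, with $\ell$ null and $e\perp\ell$
space-like. The image of $X^2$ is $\langle\ell\rangle$, and this is the only real
null line in $\ker X$. Let $L$ be this line for a non-zero real central element
of $\mathfrak u$. Every element of $\mathfrak u$ preserves $L$ and, being
nilpotent, kills it. So $\mathfrak u\subset L\wedge L^\perp$, and the claim
follows.

(b) Here $\Gamma$ acts semisimply. A group acting semisimply and reducibly
preserves a non-degenerate proper non-zero subspace. Indeed, if $W$ is invariant
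and degenerate, then $L=W\cap W^\perp$ is an invariant null line, and $L$ together
with an invariant complement of $L^\perp$ spans a non-degenerate plane.

It remains to exclude that $\Gamma$ is irreducible. Suppose it is. Let
$\hat\Gamma$ be its real Zariski closure, and $\hat\Gamma^0$ the identity
component of this Lie group, which also acts semisimply. As $G$ is proper,
$\hat\Gamma^0$ is reducible, by \cite{DO}. So it preserves a non-zero space-like
subspace. The vectors with bounded $\hat\Gamma^0$-orbit then form a non-zero
$\Gamma$-invariant subspace, which must be everything. Hence $\hat\Gamma$ is
compact and preserves a time-like line, a contradiction.
\end{proof}

\begin{Lemma}\label{null}
If the general $G_\lambda$ is not reductive, it fixes a non-zero null vector.
\end{Lemma}

\begin{proof}
The line of Lemma \ref{lorentz}(a) is described algebraically in terms of the
group, so it is defined over $\F$. Each $\gamma\in\pi_1(M)$ acts on it by some
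$\chi\in\F$. The values of $\chi$ are eigenvalues of $h_\lambda(\gamma)$, so $\chi$
is holomorphic and nowhere zero on $\C^*$, and $\chi(1)=1$. By the description of
the line and \eqref{sym}, $\chi$ is even and is real on $S^1$.

Being real on $S^1$, $\chi$ has winding number zero. So $\chi=e^\phi$ with $\phi$
holomorphic on $\C^*$. By Lemma \ref{growth},
$\operatorname{Re}\phi\leq C(|\lambda|+|\lambda|^{-1})$, which forces
$\phi=c_{-1}\lambda^{-1}+c_0+c_1\lambda$. Since $\chi$ is even, $c_{\pm1}=0$. Thus
$\chi\equiv1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alt}]
Suppose the general $G_\lambda$ is a proper subgroup. By the two lemmas it fixes
a null vector $\ell\neq0$ or the orthogonal projection onto a proper non-zero
subspace. It then fixes $\ell\otimes\ell$ or the trace-free part of the
projection, and Proposition \ref{sections} gives (b). Given (b), divide the
conserved quantity by a polynomial so that it vanishes identically on $M$ for no
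$\lambda\in\C^*$. Then every $G_\lambda$ fixes a non-zero trace-free symmetric
tensor, and so is proper.

Suppose instead that the general $G_\lambda$ is $SO(n+2,\C)$. Let $E$ be an
irreducible representation. Apply Proposition \ref{lines} to the Grassmannians of
$E$, in their Pl\"ucker embeddings. It shows that $G_\lambda$ is irreducible on
$E$ for all but finitely many $\lambda$. For the adjoint representation, which is
irreducible as $n+2\geq5$, this says that $G_\lambda$ is finite or is the whole
group. By Jordan's theorem, the finite subgroups of $SO(n+2,\C)$ have abelian
subgroups of bounded index, and hence irreducible representations of bounded
dimension. Taking a second $E$ of larger dimension, we obtain (a).
\end{proof}

\section{The special case of surfaces in $3$-space}

In codimension one the leading coefficient of the family is explicit enough to
determine the holonomy group. The genus enters through the absence of holomorphic
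vector fields.

\medskip
Throughout this section, $n=3$ and $M$ has genus at least two. Let $N$ be a unit
section of $S^\perp$, so that $\N^{1,0}=N\wedge\partial N$. A point is umbilic
when $(\sigma_z,N_z)=0$ there. For $q=0$, Bryant's holomorphic quartic
differential is, up to a constant factor, $B=(N_{zz},N_{zz})\,dz^4$. Let $G$ be
the identity component of the general $G_\lambda$.

\begin{thm}\label{main}
Let $\Lambda$ be a closed $q$-constrained Willmore surface in $S^3$ of genus at
least two. Up to conjugation, exactly one of the following holds.
\begin{enumerate}
\item[(i)] $G=SO(5,\C)$.
\item[(ii)] $G$ is $SO(4,\C)$ or one of its normal subgroups $SL(2,\C)$, and a
finite cover of the surface has a conserved vector. If $q\neq0$, every zero of
$q_Q$ is an umbilic. If $q=0$, then $G=SO(4,\C)$, $B\neq0$, and every zero of $B$
has even order.
\item[(iii)] $G=SO(2,\C)\times SO(3,\C)$, and a finite cover of the surface has a
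conserved bivector. In this case $q\neq0$, and every zero of $q_Q$ has even order.
\item[(iv)] $G$ is abelian and unipotent, $q=0$, and $\Lambda$ is a M\"obius
transform of a complete minimal surface in $\R^3$ with embedded planar ends.
\end{enumerate}
\end{thm}

We prepare the proof by treating $q\neq0$ and $q=0$ separately. Until the proof
is complete, we pass to a finite cover on which $G_\lambda=G$ for general
$\lambda$. This does not affect umbilics or orders of zeros.

\subsection{Non-zero multiplier}
Assume $q\neq0$ and use the rescaled family \eqref{resc}.

\begin{Lemma}\label{qvec}
Any two conserved vectors have non-zero inner product. If $G$ preserves a null
line, every zero of $q_Q$ has even order.
\end{Lemma}

\begin{proof}
By \eqref{Phi}, $\ker\Phi=S^\perp$ wherever $q_Q\neq0$. So the leading coefficient
of a conserved vector is a holomorphic multiple of $N$, that is, $cN$ for a
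constant $c\neq0$. This proves the first claim.

If $G$ preserves a null line, then $\nabla^s$ has a parallel null line for a
sequence $s\to0$. The compactness argument in the proof of Proposition
\ref{lines}, applied to $\nabla^s$, gives a non-zero null section $v$ with
$(\db^0+a)v=0$ and $v\wedge\Phi v=0$. Away from the finitely many zeros of $v$ and
$q_Q$, we have $\Phi v=\omega v$ for a continuous $(1,0)$-form $\omega$. It does not
vanish, because $\ker\Phi$ is not null. By \eqref{Phi}, $\omega^2=-\frac12q_Q$, so
$q_Q$ has a square root on a punctured neighbourhood of each zero.
\end{proof}

Recall that the bivectors of an oriented non-degenerate $4$-plane split into two
ideals isomorphic to $\mathfrak{sl}(2,\C)$, and that a subgroup of $SO(4,\C)$ acts
on each through a subgroup of $SO(3,\C)$.

\begin{Lemma}\label{qso4}
Suppose that $G$ is reductive and that there is a conserved vector. Then every
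zero of $q_Q$ is an umbilic. Moreover $G\subset SO(4,\C)$ acts on one of the two
ideals as $SO(3,\C)$, and on the other either as $SO(3,\C)$ or trivially.
\end{Lemma}

\begin{proof}
Normalize the conserved vector to a $\nabla^s$-parallel unit section
$p=N+sp_1+\cdots$, holomorphic near $s=0$. Let $R(s)=I+sN\wedge p_1+O(s^2)$ be the
rotation taking $N$ to $p$ and fixing the vectors orthogonal to both. The
connection $\tilde\nabla^s=R^{-1}\circ\nabla^s\circ R$ makes $N$ parallel, and by
\eqref{resc} it is
\[
\tilde\nabla^s=s^{-2}\Phi+s^{-1}N\wedge(\partial N+\Phi p_1)+O(1).
\]
Applying it to $N$ gives $\partial N=-\Phi p_1$. Since $\partial N$ takes values in
$U=\Lambda^{0,1}$, this implies $\partial N=-q^{1,0}p_1$. So the zeros of $q_Q$ are
umbilics. Furthermore
\begin{equation}\label{block}
\tilde\nabla^s=s^{-2}\Phi+O(1)\quad\text{on }S,\qquad
(\tilde\nabla^s)^{0,1}=\db^0+O(s).
\end{equation}

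Write $\wedge^2S=\mathfrak s_+\oplus\mathfrak s_-$, where
$\mathfrak s_+=\wedge^2U\oplus\langle\mathsf H\rangle\oplus\wedge^2U'$. Both
summands are $\tilde\nabla^s$-parallel, and $\Phi$ takes values in $\mathfrak s_+$.
Suppose a conserved bivector had, in this gauge, a non-zero component in
$\mathfrak s_+$. The leading coefficient of that component would be a holomorphic
section commuting with $\Phi$. Now $\Phi$ is nowhere zero, and a non-zero element
of $\mathfrak{sl}(2,\C)$ spans its own centralizer. So this section would be
$\Phi(X)$ for a non-zero holomorphic vector field $X$, which is impossible. By
Proposition \ref{sections}, for small general $\lambda=s^2$ the group $G$ fixes no
non-zero element of $\mathfrak s_+$. A proper connected reductive subgroup of
$SO(3,\C)$ is trivial or a torus, and fixes a vector. Hence $G$ acts on
$\mathfrak s_+$ as $SO(3,\C)$.

Suppose $G$ does not act on $\mathfrak s_-$ as $SO(3,\C)$. Then it acts there with
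eigenvalues $1,\chi,\chi^{-1}$, and $\mathfrak s_-$ is the subspace of
$\wedge^2\C^5$ fixed by the derived group $SL(2,\C)$ of $G$. This subspace is
defined over $\F$, so the trace $\tau_\gamma$ of $\gamma\in\pi_1(M)$ on it belongs
to $\F$. It is a sum of three eigenvalues of $\operatorname{Ad}h_\lambda(\gamma)$,
so it is holomorphic on $\C^*$ and $\tau_\gamma(1)=3$. As $\Phi$ commutes with
$\mathfrak s_-$, \eqref{block} shows that $\tau_\gamma$ is bounded near $0$. By
\eqref{sym} it is bounded near $\infty$ too. Thus $\tau_\gamma\equiv3$ and
$\chi=1$.
\end{proof}

\subsection{Zero multiplier}
Assume $q=0$ and $B\neq0$. Now $\Phi$ in \eqref{resc} is nilpotent, and a
different rescaling is needed.

\begin{Lemma}\label{willmore}
There is no conserved bivector, and any two conserved vectors have non-zero inner
product. If a conserved vector exists, every zero of $B$ has even order.
\end{Lemma}

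\begin{proof}
The Willmore equation $d^{\D}\N^{1,0}=0$ says that $\partial N$ is a
$\D^{0,1}$-holomorphic section of $K\otimes\Lambda^{0,1}$. It is not identically
zero, so it spans a holomorphic line subbundle $U\subset\Lambda^{0,1}$. We rescale
with this $U$. All weights lie in $\{-1,0,1\}$, those of $\D^{0,1}$ are
non-negative, and $\N^{1,0}$ has weight $1$. Hence
\[
(\nabla^s)^{1,0}=s^{-1}\Phi+O(1),\qquad(\nabla^s)^{0,1}=\db^0+O(s),
\]
where $\Phi$ is now the sum of $\N^{1,0}$ and the weight $-1$ part of $\D^{1,0}$.
Again $\Phi$ is holomorphic, and Remark \ref{lead} applies.

Let $e$ be a holomorphic frame of $U$, let $e^*\in U'$ satisfy $(e,e^*)=1$, and put
$S_0=S\cap(U\oplus U')^\perp$. Write $N_z=\beta e$, with $\beta$ holomorphic, and
$\D_ze\equiv m\bmod U$, with $m\in S_0$. The section $m$ is \emph{nowhere zero},
because $\D_z$ induces an isomorphism $\Lambda^{0,1}\to S/\Lambda^{0,1}$. Put
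$\mu=(m,m)$. In the chart $z$ we have $B=\beta^2\mu$, and $\Phi$ acts by
\[
N\mapsto\beta e,\qquad e\mapsto m,\qquad m\mapsto-\mu e^*,\qquad e^*\mapsto-\beta N .
\]
Thus
\begin{equation}\label{cube}
\Phi=\beta\,N\wedge e+e^*\wedge m,\qquad
\Phi^3=-\beta\mu\,N\wedge e^*-\beta^2e\wedge m .
\end{equation}
Where $B\neq0$, the eigenvalues of $\Phi$ are $0$ and the four fourth roots of
$B$, and $\ker\Phi$ is the non-null line in $S_0$ orthogonal to $m$.

The leading coefficients of two conserved vectors lie in this line and have
isolated zeros, so their inner product is non-zero. In particular the leading
coefficient $p_0$ of a conserved vector is a section of $S_0$ with $(p_0,p_0)$ a
non-zero constant. As $m$ is orthogonal to $p_0$ in the plane $S_0$ and is nowhere
zero, $\mu$ is nowhere zero. So the zeros of $B=\beta^2\mu$ have even order.

Let $\xi$ be the leading coefficient of a conserved bivector. Where $B\neq0$, the
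centralizer of $\Phi$ in $\mathfrak{so}(5,\C)$ is spanned by $\Phi$ and $\Phi^3$.
Hence $\xi=a\Phi+b\Phi^3$, where
\[
a=\operatorname{tr}(\xi\Phi^3)/4B,\qquad b=\operatorname{tr}(\xi\Phi)/4B
\]
are meromorphic sections of $K^{-1}$ and $K^{-3}$. The four terms in \eqref{cube}
lie in the independent subbundles $S^\perp\wedge U$, $U'\wedge S_0$,
$S^\perp\wedge U'$ and $U\wedge S_0$. Since $\xi$ is smooth and $m$ is nowhere zero,
$a$, $b\beta\mu$ and $b\beta^2$ are locally bounded. Therefore
\[
a\qquad\text{and}\qquad b^3B^2=(b\beta\mu)^2(b\beta^2)
\]
are holomorphic vector fields on $M$. Both vanish, so $\xi=0$, a contradiction.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $q=0$ and $B=0$. The surface is not totally umbilic, since its genus is
positive. By Bryant's theorem \cite{Br}, it is a M\"obius transform of a complete
minimal surface in $\R^3$ with embedded planar ends. For $\lambda\in S^1$ its
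spectral deformation is the classical associated minimal surface
\cite[\S8.2.3]{Q}, whose monodromy consists of translations. This is case (iv).

In all other cases, Lemmas \ref{qvec} and \ref{willmore} show that no two conserved
vectors are orthogonal. If $p_1,p_2$ were linearly independent conserved vectors,
then $(p_1,p_1)p_2-(p_1,p_2)p_1$ would be a conserved vector orthogonal to $p_1$. By
Proposition \ref{sections}, the space fixed by $G$ is therefore zero or a non-null
line. By Lemma \ref{null}, $G$ is reductive. Assume $G\neq SO(5,\C)$.

Suppose $G$ fixes no vector. Being connected, it preserves no non-null line, so by
Lemma \ref{lorentz}(b) it lies in $SO(2,\C)\times SO(3,\C)$. Both projections are
onto, since otherwise $G$ would fix a vector. Hence
$G=SO(2,\C)\times SO(3,\C)$. This group fixes a bivector, so there is a conserved
bivector, and $q\neq0$ by Lemma \ref{willmore}. It also preserves a null line, and
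Lemma \ref{qvec} completes case (iii).

Suppose $G$ fixes a vector. Then there is a conserved vector, and
$G\subset SO(4,\C)$ fixes no vector of $\C^4$. If $G$ acts as $SO(3,\C)$ on both
ideals of $\wedge^2\C^4$, then it is $SO(4,\C)$ or a diagonal $SO(3,\C)$. The latter
fixes a vector of $\C^4$, so $G=SO(4,\C)$. If it does not, then $G$ fixes a
bivector. In that case $q\neq0$ by Lemma \ref{willmore}, and $G$ is a normal
$SL(2,\C)$ by Lemma \ref{qso4}. The remaining claims of case (ii) are contained in
these two lemmas.
\end{proof}

\begin{corol}\label{cor}
Let $\Lambda$ be a closed $q$-constrained Willmore surface in $S^3$ of genus at
least two.
\begin{enumerate}
\item[(a)] If $q_Q$ has a zero of odd order which is not an umbilic, or if $q=0$ and
$B$ has a zero of odd order, then $G_\lambda=SO(5,\C)$ for all but finitely many
$\lambda$.
\item[(b)] In cases \emph{(i)} and \emph{(ii)}, there are only finitely many
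$\alpha\in\C^*$ for which $d^\alpha$ has a parallel null line subbundle over $M$.
This applies to every Willmore surface, with $q=0$, which is not a M\"obius
transform of a Euclidean minimal surface.
\item[(c)] The holonomy is solvable for all $\lambda$ only in case \emph{(iv)}.
\end{enumerate}
\end{corol}

\begin{proof}
Part (a) follows from Theorems \ref{main} and \ref{alt}, and (c) from Theorem
\ref{main}. The groups in (i) and (ii) preserve no null line, so (b) follows from
Proposition \ref{lines} applied to the null quadric.
\end{proof}

The pairs consisting of $\alpha$ and such a null line include all parameters of the
B\"acklund transformation of \cite[\S6.6]{Q} that are defined on the whole of $M$.
On a torus, where the holonomy is abelian, they exist for every $\alpha$.

\section{Examples}

Case (ii) contains all closed CMC surfaces of genus at least two in $S^3$, since
these have conserved vectors \cite[\S8.2.1]{Q}. In this section we realize cases
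(i) and (iii).

\subsection{Dense holonomy}
We use a theorem of R.~Kusner and P.~Wang \cite{KW}: for $g\geq2$, Lawson's minimal
surface $\xi_{g,1}$ is strongly Willmore stable. In particular, the kernel of the
second variation of the Willmore energy $\mathcal W$ consists of the normal parts
of conformal vector fields.

\begin{prop}\label{dense}
For every $g\geq2$ there are closed embedded constrained Willmore surfaces of genus
$g$ in $S^3$ for which $G_\lambda=SO(5,\C)$ for all but finitely many $\lambda$.
\end{prop}

\begin{proof}
The system $|K^2|$ has no base points, and $\xi_{g,1}$ has finitely many umbilics.
So we may choose a holomorphic quadratic differential $q_0$ on $\xi_{g,1}$ whose
zeros are simple and are not umbilics. Let $\ell$ be a smooth function on
Teichm\"uller space whose differential at $\xi_{g,1}$ is $q_0$. We regard $\ell$ as
a M\"obius invariant functional on immersions.

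On a slice of normal graphs transverse to the M\"obius orbit, $\xi_{g,1}$ is a
non-degenerate critical point of $\mathcal W$. By the implicit function theorem,
$\mathcal W-\ep\ell$ has a nearby critical point $f_\ep$ on the slice for small
$\ep$. By invariance, $f_\ep$ is critical among all immersions. Its Euler--Lagrange
equation is the constrained Willmore equation \cite{BPP}, and $q_Q$ is a fixed
non-zero multiple of $\ep\,d\ell$ at the conformal class of $f_\ep$. For small
$\ep\neq0$ the zeros of $q_Q$ are still simple and not umbilic. Corollary
\ref{cor}(a) applies.
\end{proof}

\subsection{Minimal surfaces in $H^2\times S^1$}
The map
\[
S^2\times S^1\to S^3,\qquad (x,\theta)\mapsto(x_1,x_2,x_3e^{i\theta}),
\]
pulls the round metric back to $x_3^2\,(g_{S^2}/x_3^2+d\theta^2)$, and
$g_{S^2}/x_3^2$ is the hyperbolic metric on each open hemisphere. So the complement
of the \emph{axis} $x_3=0$ in $S^3$ is conformally $H^2\times S^1$.

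\begin{prop}\label{product}
Let $x:M\to S^2$ be smooth, with $x_3\neq0$ on a dense set and $x$ harmonic there for
the hyperbolic metric. Let $\theta:M\to\R/2\pi\Z$ be harmonic and non-constant.
Suppose $f=(x_1,x_2,x_3e^{i\theta})$ is a conformal immersion. Then $f$ is
constrained Willmore with $q_Q=2(\partial\theta)^2$, and every $h_\lambda$ preserves
a non-degenerate $2$-plane.
\end{prop}

\begin{proof}
Split $\R^{4,1}=\R^{2,1}\oplus\C$, and put $Y=e^{i\theta}$ and $T=ie^{i\theta}$ in the
second summand. Off the axis, put $X=(x_1,x_2,1)/x_3$ in the first. Then
$\sigma=X+Y$ is a lift of $f$ and a minimal immersion into $H^2\times S^1$. Let
$e^{2\varphi}|dz|^2$ be its metric, $N$ its unit normal, $A=(\sigma_{zz},N)$ and
$\nu=(T,N)$. We have
$T=2e^{-2\varphi}(\theta_{\zb}\sigma_z+\theta_z\sigma_{\zb})+\nu N$, and the frame
$X,Y,\sigma_z,\sigma_{\zb},N$ satisfies
\begin{equation}\label{frame}
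\begin{gathered}
Y_z=\theta_zT,\qquad X_z=\sigma_z-\theta_zT,\qquad
N_z=-2e^{-2\varphi}A\sigma_{\zb}-\nu\theta_z\sigma,\\
\sigma_{zz}=2\varphi_z\sigma_z+AN-\theta_z^2\sigma,\qquad
\sigma_{z\zb}=\tfrac12e^{2\varphi}X-|\theta_z|^2\sigma ,
\end{gathered}
\end{equation}
together with the conjugate equations. In particular $S=N^\perp$. Define a real form
$q$ by
\[
q^{1,0}=2e^{-2\varphi}\theta_z^2\;\sigma\wedge\sigma_{\zb}\,dz .
\]
This expression is independent of the lift $\sigma$, so $q$ is smooth on all of $M$.
By \eqref{qz}, $q^z=2\theta_z^2$.

Locally, a minimal surface in $H^2\times\R$ has an associated family \cite{Da}: for
each $\lambda\in S^1$ there is a minimal immersion with the same $\varphi$ and $\nu$,
and with $\theta_z$ and $A$ replaced by $\lambda^{-1}\theta_z$ and $\lambda^{-1}A$.
Substitute these in \eqref{frame}, after expanding $T$. The terms exchanging $N$ and
$S$ are multiplied by $\lambda^{-1}$. The terms containing $\theta_z^2$ are
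multiplied by $\lambda^{-2}$, and they are precisely the action of $q^{1,0}$. All
other terms are unchanged. So, when the frames of the two immersions are identified,
the trivial connection of the associated surface becomes $d^\lambda$.

Hence $d^\lambda$ is flat off the axis, and everywhere by continuity. Thus $q$ is a
multiplier. The constant bivector $Y\wedge T$ of the associated surface becomes the
$d^\lambda$-parallel bivector $Y\wedge T_\lambda$, where
\[
T_\lambda=2e^{-2\varphi}(\lambda\theta_{\zb}\sigma_z+\lambda^{-1}\theta_z\sigma_{\zb})+\nu N .
\]
This section extends smoothly across the axis. Indeed, $\nu N$ is the projection of
$T$ to $S^\perp$. Also, if $\hat\sigma=x_3\sigma$ is the spherical lift, with metric
$e^{2\hat\varphi}|dz|^2$, then
$e^{-2\varphi}\sigma_z=e^{-2\hat\varphi}(x_3\hat\sigma_z-(x_3)_z\hat\sigma)$. So
$Y\wedge T_\lambda$ is a conserved bivector on $M$. As $Y$ and $T_\lambda$ are
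orthonormal, it spans a parallel non-degenerate plane.
\end{proof}

\subsection{Closed examples}

\begin{thm}\label{exotic}
For every sufficiently large $k$ there is a closed immersed constrained Willmore
surface of genus $3k+1$ in $S^3$ with $G=SO(2,\C)\times SO(3,\C)$. It is not a
Willmore surface, and it does not have constant mean curvature in any space-form.
\end{thm}

The surfaces will be perturbations of branched covers of a round sphere. The
difficulty is that the harmonic map equation is singular on the axis. We remove it
by passing to a first order system.

Identify $S^2$ with $\P^1$, with affine coordinate $u$, so that the hyperbolic metric
is $|du|^2/\varrho^2$ with $\varrho=\operatorname{Re}u$. Let $t$ be a real parameter
and $\omega=\psi_z\,dz$ a holomorphic $1$-form, where $\psi$ is real, harmonic and
multivalued. For a map $u:M\to\P^1$ and a section $b\,dz\otimes du$ of
$K\otimes u^*K_{\P^1}$, consider
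\begin{equation}\label{sys}
u_{\zb}=t\varrho^2\bar b,\qquad b_{\zb}=-t\varrho|b|^2,\qquad bu_z+\psi_z^2=0 .
\end{equation}
The first two equations, taken together, are invariant under changes of $z$ and
under the substitutions $(u,b)\mapsto(-u,-b)$ and $(u,b)\mapsto(1/u,-u^2b)$. So they
make sense globally. Viewing $(u,b)$ as a section of the holomorphic fibre bundle
$Z=K\boxtimes K_{\P^1}\to M$, they read $\db(u,b)=t\,\Xi(u,b)$, with $\Xi$ smooth on
all of $Z$. They imply
\begin{equation}\label{conseq}
u_{z\zb}=t\varrho\,u_z\bar b,\qquad (bu_z)_{\zb}=0 .
\end{equation}
Where $\varrho\neq0$, the first identity is $u_{z\zb}=u_zu_{\zb}/\varrho$, which is
the harmonic map equation.

\begin{Lemma}\label{ift}
For all small $t$, the system \eqref{sys} has a smooth solution on some Riemann
surface of genus $4$, such that the periods of $d\psi$ generate $\Z$, $b$ is nowhere
zero, and $\varrho\neq0$ at the zeros of $\partial u$.
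\end{Lemma}

\begin{proof}
\emph{The solution for $t=0$.} Let $M_0$ be the curve $y^3=u^6-1$, of genus $4$, and
$u_0=u$. The map $u_0$ is totally ramified over the sixth roots of unity
$a_1,\dots,a_6$, where $\varrho\neq0$. The holomorphic $1$-forms are spanned by $du/y$,
which has a simple zero at each ramification point, and by the $P(u)\,du/y^2$ with
$\deg P\leq2$.

The homology of $M_0$ is carried by the lifts of the segments $[0,a_j]$. On each
lift, $\int du/y$ is a sixth root of unity times $\int_0^1(1-r^6)^{-1/3}dr$. So, for a
suitable real $c_0$, the form $\omega_0=c_0\,du/y$ is such that the periods of
$\omega_0+\bar\omega_0$ generate $\Z$. The section $b_0=-\omega_0^2/du_0$ is
holomorphic and nowhere zero, and $(u_0,b_0)$ solves \eqref{sys} for $t=0$.

The involutions $(u,y)\mapsto(-u,y)$ and $(u,y)\mapsto(1/u,-y/u^2)$ generate a Klein
four-group $\Gamma$. It acts on $\omega_0$ by signs and covers the group
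$u\mapsto\pm u^{\pm1}$, which preserves the system. This group fixes no non-zero
element of the Lie algebra $\mathfrak{sl}(2,\C)$ of holomorphic vector fields on
$\P^1$.

\emph{The operator.} Let $\tau$ range over the small harmonic Beltrami differentials
on $M_0$. For the corresponding complex structure, let $\omega_\tau$ be the holomorphic
$1$-form with $[\omega_\tau+\bar\omega_\tau]=[\omega_0+\bar\omega_0]$, and let $\Pi_\tau$
be the $L^2$-projection onto holomorphic quadratic differentials, for the hyperbolic
metric. For $(u,b)$ near $(u_0,b_0)$ in $C^{1,1/2}$, put
\[
\mathcal F_t(\tau,u,b)=\bigl(\db_\tau(u,b)-t\,\Xi(u,b),\ \Pi_\tau(b\,\partial_\tau u+\omega_\tau^2)\bigr).
\]
This is a smooth $\Gamma$-equivariant section of a Banach bundle. Its zeros are smooth,
by elliptic regularity, and solve \eqref{sys}, by \eqref{conseq}.

Let $\mathcal L$ be the linearization of $\mathcal F_0$ at $(0,u_0,b_0)$. In the
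variables $(u,b)$, its first component is a Cauchy--Riemann operator on an extension of
$u_0^*K_{\P^1}^{-1}$ by $K\otimes u_0^*K_{\P^1}$. This bundle has rank $2$ and degree
$\deg K$, so the index is zero. The variable $\tau$ and the second component have the
same finite dimension. Hence $\mathcal L$ is Fredholm of index zero.

\emph{The kernel.} For $t=0$ the system is invariant under all M\"obius transformations
of $\P^1$, so $\mathfrak{sl}(2,\C)\subset\ker\mathcal L$. We show that equality holds.

An element of the kernel is a first order deformation of $(M_0,u_0,b_0)$, in a real
parameter $\ep$, along which $u$ and $b$ stay holomorphic and $b\,du+\omega^2=0$. First
order deformations of the covering $(M_0,u_0)$ correspond bijectively to sections of the
cokernel of $du_0$. So ours is determined by numbers $\alpha_j,\beta_j$ such that, in a
holomorphic coordinate $z$ at the $j$-th ramification point,
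\[
u=a_j+z^3+\ep(\alpha_j+\beta_jz).
\]
In this coordinate write $b=b_0+\ep\dot b$ and $\omega=(w+\ep\dot w)\,dz$, where $w$ has a
simple zero at $0$. The terms of order $\ep$ give
\[
3z^2\dot b+\beta_jb_0+2w\dot w=0 .
\]
Setting $z=0$ gives $\beta_j=0$. The terms of order $z$ then give $\dot w(0)=0$.

Since all $\beta_j$ vanish, the deformation is tangent to the family of curves
$y^3=\prod_j(u-a_j-\ep\alpha_j)$. On these write
$\omega=c_\ep\,du/y+P_\ep(u)\,du/y^2$, with $P_0=0$. The conditions $\dot w(0)=0$ say that
the quadratic polynomial $\dot P$ vanishes at the six points $a_j$. So
$\omega=c_\ep\,du/y$ to first order. The classes of this form and of its conjugate lie in
different eigenspaces of the cyclic deck group, and their sum is constant. Hence the class
of $c_\ep\,du/y$ is constant to first order. This means that its derivative
\[
\Bigl(\dot c+\frac{c_0}3\sum_j\frac{\alpha_j}{u-a_j}\Bigr)\frac{du}y
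\]
is the differential of a meromorphic function on $M_0$. We may take this function in the
same eigenspace as $1/y$. It has at most simple poles at the ramification points and no
others, so it equals $c_0V(u)/y$ for a polynomial $V$ of degree at most $2$. Comparing
polar parts gives $\alpha_j=-V(a_j)$.

After adding the M\"obius variation $V\partial_u$, we may therefore assume that all
$\alpha_j$ and $\beta_j$ vanish. Then $\dot\tau=0$ and $\dot u=0$, and the last equation of
\eqref{sys} gives $\dot b=0$. Thus $\ker\mathcal L=\mathfrak{sl}(2,\C)$.

\emph{The cokernel.} For $V\in\mathfrak{sl}(2,\C)$, the pairing $\mu_V(u,b)=b\,V(u)$ is a
holomorphic fibre-preserving map $Z\to K$. For every $(\tau,u,b)$, Stokes' theorem gives
\[
\int_Md\mu_V\bigl(\db_\tau(u,b)\bigr)=\int_Md\bigl(b\,V(u)\bigr)=0 .
\]
Differentiating at $(0,u_0,b_0)$, we find that the functional
$\eta\mapsto\operatorname{Re}\int_Md\mu_V(\eta)$, applied to the first component, annihilates
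the image of $\mathcal L$. It is non-zero for $V\neq0$, and depends $\Gamma$-equivariantly on
$V$. As the index is zero, these functionals identify $\operatorname{coker}\mathcal L$ with
the real dual of $\mathfrak{sl}(2,\C)$.

Neither the kernel nor the cokernel has a non-zero $\Gamma$-fixed vector. So $\mathcal L$ is
an isomorphism between the $\Gamma$-invariant subspaces, and the implicit function theorem
gives solutions for small $t$, converging in $C^1$ to $(u_0,b_0)$ as $t\to0$. For small $t$,
$b$ is nowhere zero and the zeros of $\partial u$ are close to the ramification points, so
$\varrho\neq0$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exotic}]
Take $t=(2\pi/k)^2$ in Lemma \ref{ift}, and put $\theta=2\pi\psi/k$. Let $M$ be the connected
$k$-fold cyclic unbranched cover on which $\theta$ is single-valued modulo $2\pi$. Its genus
is $3k+1$. Let $x:M\to S^2$ be given by $u$, and put $f=(x_1,x_2,x_3e^{i\theta})$.

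Where $\varrho=0$ we have $\db u=0$ and $\partial u\neq0$. So $u$ is a local diffeomorphism
there, and the set $\varrho\neq0$ is dense. On this set $u$ is harmonic by \eqref{conseq}, and
\[
u_z\overline{u_{\zb}}/\varrho^2+\theta_z^2=t\,(bu_z+\psi_z^2)=0 .
\]
So $f$ is weakly conformal on a dense set, and hence everywhere. At a zero of $\partial u$ we
have $u_{\zb}=t\varrho^2\bar b\neq0$. Thus $du$ is nowhere zero, and $f$ is a conformal
immersion.

By Proposition \ref{product}, $f$ is constrained Willmore with $q\neq0$, and $G$ preserves a
non-degenerate $2$-plane. The groups $SO(5,\C)$ and $SO(4,\C)$ preserve no $2$-plane, and the
invariant $2$-planes of the group $SL(2,\C)$ in case (ii) are isotropic. By Theorem
\ref{main}, $G=SO(2,\C)\times SO(3,\C)$.

This group fixes no vector, whereas a CMC surface has a conserved vector for each of its
multipliers \cite[\S8.2.1]{Q}. So $f$ is not CMC in any space-form. If $f$ were Willmore, it
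would have two multipliers and would be isothermic \cite[\S8.1.4]{Q}. By Thomsen's theorem
\cite{Th} it would then be minimal in a space-form, which we have just excluded. The results
quoted here are local, but their conclusions extend over $M$ because solutions of \eqref{sys}
are real analytic.
\end{proof}

\end{document}
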